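# Charge leakage and the Fermi-ball abundance in a multicomponent dark matter framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi-balls have been proposed to supply up to 32% of the dark matter in a model with an inert doublet, a singlet scalar and a Dirac fermion. This figure rests on the standard trapping fraction, which lets each fermion meet the bubble wall only once. We follow the conserved charge through all its reflections and prove upper and lower bounds on the retained fraction in relaxation-time kinetic theory. Together they fix the threshold for trapping at $(M/T)\sqrt{(1-v)/(1+v)}\simeq\ln(\Gamma R_0)$. Here $M$ is the fermion mass in the true vacuum, $v$ the wall speed, $\Gamma$ the collision rate and $R_0$ the size of a false-vacuum remnant. The published benchmarks lie far below this threshold, and their Fermi-ball share is less than $2\times10^{-9}$. We then show that the same fields can pass the threshold when the doublet cancels the fermion loop in the scalar potential. At a tuned one-loop benchmark, Fermi-balls make up more than 99% of the dark matter with leakage included, and the estimated gravitational wave signal is four orders of magnitude stronger than that of the published benchmarks.

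## I. Introduction

The density of dark matter (DM) is accurately known [1], but DM need not consist of a single species, or of elementary particles. A first-order phase transition (FOPT) can confine a fermion asymmetry to shrinking pockets of false vacuum, which end as macroscopic Fermi-balls [2]. The same transition emits gravitational waves (GWs).

Chakrabarty, Chakraborty and Roy [3] embedded this mechanism in a two-component model with an inert doublet. They found Fermi-ball shares of 17% and 32% of the DM at two benchmarks. Hong, Jung and Xie [2] had found shares above 80–90% in a toy model. Later work has refined the structure of the balls [4] and the thermal history of the pockets [5].

These abundances are proportional to a trapping fraction $F$. It is computed as in filtered DM [6], from the flux of an unperturbed thermal gas across the wall, and the same prescription is used for Q-balls [7]. Leakage from a thermal gas inside a shrinking domain has also been estimated [5,8]. However, a conserved excess cannot annihilate after it is reflected. It scatters, is overtaken by the wall and tries again, so that its density at the wall builds up.

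Such a build-up is an old idea in the context of the QCD transition [9,10]. Shrinking pockets have also been studied numerically in connection with black hole formation [11]. We are not aware of a derivation of the resulting Fermi-ball yield, or of bounds on it for relativistic walls.

In this study we bound the yield from both sides and obtain the condition for Fermi-ball DM. We use this condition to correct the earlier abundances and to construct a point where Fermi-balls dominate.

Section II defines the model and the transport problem. Section III proves the bounds and applies them to the published benchmarks. Section IV presents the new benchmark and its GW signal, and Section V summarises. Thermal functions and estimates of the bounce action are collected in the Appendix.

## II. Theoretical setup

The fields are those of Ref. [3]: the Standard Model, a $\mathbb Z_2$-odd doublet $\eta$, a real singlet $S$, and a Dirac singlet $\chi$ with a conserved $U(1)_Q$ charge. The terms that matter here are

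$$
-\mathcal L\supset (m_\chi+yS)\bar\chi\chi+\Big(m_\eta^2+\frac{\lambda_7}{2}S^2\Big)\eta^\dagger\eta-t_SS+\frac{m^2}{2}S^2-\frac{\mu_S}{3}S^3+\frac{\lambda_8}{4}S^4 . \tag{1}
$$

Ref. [3] takes $t_S=0$ and $m^2<0$. No symmetry requires this, and we relax it in Section IV.

As in Refs. [2,5], a false-vacuum remnant is a sphere of radius $R(t)$ with a thin wall. Its initial radius is $R_0\simeq v/\beta$, where $v=-\dot R$ and $1/\beta$ is the duration of the transition. The plasma is at rest at temperature $T$. The fermion mass is $M_f$ inside and $M_t>M_f$ outside.

Let $\gamma=(1-v^2)^{-1/2}$. A fermion that reaches the wall from inside, with energy $E$ and outward radial momentum $p_r$, is transmitted if

$$
\gamma\,(p_r+vE)>\sqrt{M_t^2-M_f^2}. \tag{2}
$$

Otherwise it is reflected elastically in the wall frame. Fermions may also re-enter from outside. These are the kinematics of Ref. [2].

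The charge is carried by $g=f_\chi-f_{\bar\chi}$. We treat collisions in the charge-conserving relaxation-time approximation [12], with a constant rate $\Gamma$:

$$
(\partial_t+\mathbf u\cdot\nabla)\,g=\Gamma\,(n\,\pi_\mu-g),\qquad 
\pi_\mu(\mathbf p)\propto\frac1{\cosh(E/T)+\cosh(\mu/T)} . \tag{3}
$$

Here $\mathbf u=\mathbf p/E$, $n$ is the local charge density and $\mu$ is the local chemical potential. The distribution $\pi_\mu$ is the difference of the Fermi–Dirac distributions of $\chi$ and $\bar\chi$, normalised to unity. Initially the remnant holds a charge $Q_0$ with uniform density $n_0$ and thermal momenta.

Eq. (3) is also the equation for the probability density of a single *carrier*. The carrier flies freely, obeys (2) at the wall, and collides at Poisson times of rate $\Gamma$. Each collision gives it a new momentum drawn from $\pi_\mu$. We call the motion between two collisions a *flight*.

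The outcome is controlled by

$$
a=\frac{M_t}{T}\sqrt{\frac{1-v}{1+v}}=\frac{M_t}{\gamma(1+v)\,T}. \tag{4}
$$

## III. DM phenomenology

Let $F$ be the fraction of the charge that ends in a Fermi-ball, and $\mu_0$ the energy per unit charge of a ball. The escaped excess cannot annihilate and survives as particles of mass $M_\chi$. Stability of the ball requires $\mu_0<M_\chi$, so

$$
\frac{\Omega_{\rm FB}}{\Omega_\chi^{\rm asym}}=\frac{F}{1-F}\,\frac{\mu_0}{M_\chi}<\frac F{1-F}. \tag{5}
$$

We now bound $F$.

### A. Upper bound on the retained charge

**Proposition 1.** *Let $v$ be constant. Let the charge outside the remnant be dilute, so that $\pi_\mu=\pi_0$ there. Then the charge inside the remnant when its radius is $R$ obeys*

$$
\frac{Q(R)}{Q_0}\le4\Big(\frac{R+L}{R_0}\Big)^3, \tag{6}
$$

*where*

$$
L=2.3\sqrt{\frac{R_0}{v\Gamma}}+\frac{36}{q\,\Gamma},\qquad q=\frac{v^2(2+a)\,e^{-a}}{16(1+v)} . \tag{7}
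$$

*Proof.* We show that the wall touches a carrier in only about $1/q$ flights, and therefore cannot move it far.

*Step 1: a carrier that collides outside never meets the wall again, with probability at least $v/(1+v)$.*

Let $\hat{\mathbf n}$ be the radial direction at the collision point. The carrier stays outside as long as $h(t)=\hat{\mathbf n}\cdot\mathbf x(t)-R(t)$ does not fall below its initial value. For the walk with the wall ignored, $\dot h$ is a stationary process with mean $v$ and upper bound $1+v$.

The future minimum $j(t)=\inf_{t'\ge t}h(t')$ grows asymptotically as $vt$. It increases only at times when $j=h$, and then at a rate of at most $1+v$. Such times therefore fill at least a fraction $v/(1+v)$ of the time axis. By stationarity, $j=h$ holds at the initial time with at least this probability. This is the argument of the ballot theorem [13].

*Step 2: a collision inside gives $p_r>aT$ with probability at least $(2+a)e^{-a}/16$.*

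For a massless Boltzmann gas this probability is

$$
\frac14\int_a^\infty(1+x)e^{-x}dx=\frac{(2+a)e^{-a}}4 .
$$

A mass multiplies the weight by $e^{-(E-|\mathbf p|)/T}$. This factor increases with $|\mathbf p|$, so it only raises the probability.

The weight $1/(1+\cosh x)$ lies between $e^{-x}/2$ and $2e^{-x}$, so passing to $\pi_0$ costs at most a factor of 4. Finally, $\pi_\mu/\pi_0$ increases with $E$, so a chemical potential also raises the probability.

*Step 3: after the first wall contact of a flight, with probability at least $q$, at most one later flight touches the wall.*

The time $\rho$ from that contact to the next collision is exponential with rate $\Gamma$. If the collision takes place outside, Step 1 applies. If it takes place inside, its depth below the wall is at most $(1-v)\rho$.

Suppose the new momentum has $p_r>aT$. Along a straight line $p_r$ cannot decrease. The carrier therefore reaches the wall within a time $(1-v)\rho/v$, unless it collides first. At the wall,

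$$
\gamma(p_r+vE)\ge\gamma(1+v)\,p_r>M_t ,
$$

so it is transmitted. It then moves away from the wall until its next collision, where Step 1 applies.

The probability of reaching the wall before colliding, averaged over $\rho$, is at least $\langle e^{-\Gamma(1-v)\rho/v}\rangle=v$. The product of this factor and those of Steps 1 and 2 is $q$.

Let $N$ be the number of flights that touch the wall. We have shown that $\Pr(N\ge k+2)\le(1-q)\Pr(N\ge k)$ for $k\geq1$. Hence

$$
\sum_{k\ge1}\Pr(N\ge k)^{1/4}\le\frac{2}{1-(1-q)^{1/4}}\le\frac8q . \tag{8}
$$

*Step 4: the displacement.*

Write $\|X\|_k=\langle|X|^k\rangle^{1/k}$. Up to a time $t\le R_0/v$, the displacement of the carrier is

$$
\Delta\mathbf x=\sum_k\mathbf u_k\tau_k+\mathbf d .
$$

Here $\mathbf u_k$ and $\tau_k$ are the initial velocity and the duration of flight $k$, and $\mathbf d$ collects the deflections by the wall.

Given the collision times and the past, each $\mathbf u_k$ is isotropic. For an isotropic $\boldsymbol\xi$ with $|\boldsymbol\xi|\le\tau$,

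$$
\langle|\mathbf X+\boldsymbol\xi|^4\rangle\le|\mathbf X|^4+6|\mathbf X|^2\tau^2+\tau^4 .
$$

By induction, the fourth moment of $\sum_k\mathbf u_k\tau_k$ is at most $3\langle(\sum_k\tau_k^2)^2\rangle$.

Next, $\sum_k\tau_k^2=2\int_0^tA(t')\,dt'$, where $A$ is the time since the last collision and $\|A\|_2\le\sqrt2/\Gamma$. This gives

$$
\Big\|\sum_k\mathbf u_k\tau_k\Big\|_4\le24^{1/4}\sqrt{t/\Gamma}.
$$

No speed exceeds 1. The $k$-th flight that touches the wall therefore contributes at most $2\rho_k$ to $|\mathbf d|$, however many reflections it contains. The time $\rho_k$ is independent of the event $N\ge k$, and $\|\rho_k\|_4=24^{1/4}/\Gamma$. Minkowski's inequality and (8) give

$$
\|\mathbf d\|_4\le\frac{16\cdot24^{1/4}}{q\,\Gamma}.
$$

Since $24^{1/4}<2.22$, we conclude that $\|\Delta\mathbf x\|_4\le L$.

*Step 5: the retained charge.*

A carrier that starts at radius $r$ can lie inside radius $R$ only if $R+|\Delta\mathbf x|\ge r$. By Markov's inequality, this has probability at most $\min\{1,(R+L)^4/r^4\}$. Integrating against $3r^2dr/R_0^3$ gives (6). ∎

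For $R\ge L$, Eq. (6) says that the mean density in the remnant is at most $32n_0$. A Fermi-ball is some ten orders of magnitude denser than $n_0$, so it can form only at $R<L$. The fraction of the charge delivered to it therefore obeys

$$
F\le32\,(L/R_0)^3 . \tag{9}
$$

### B. Lower bound on the retained charge

The converse allows the wall to slow down and the gas to become degenerate. Define

$$
I=T^{-3}\int_0^\infty\frac{p^2\,dp}{2+2\cosh(E/T)},\qquad E^2=p^2+M_f^2 .
$$

One has $I>1$ for $M_f\le1.3\,T$ (Appendix A).

**Proposition 2.** *Suppose that during a time $t$ one has $0\le v\le\bar v<1$, $\mu\le\bar\mu$ and $R\ge R_f$. Evaluate $a$ at $\bar v$, and suppose that $\Gamma R_f\ge4a/(1-\bar v)$. Then the fraction of the charge that ever crosses the wall is at most*

$$
\frac2I\,(1+\Gamma t)\,\cosh^2\!\Big(\frac{\bar\mu}{2T}\Big)\,(a^2+2a+2)\,e^{-a}. \tag{10}
$$

*Proof.* Reflections raise the energy of a carrier, so we need a quantity that they cannot raise. Inside the remnant, let

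$$
K=E+\bar v\,\frac{\mathbf p\cdot\mathbf x}{R(t)},\qquad (1-\bar v)E\le K\le(1+\bar v)E .
$$

A reflection conserves $E+vp_r$ and lowers $p_r$. Hence $\delta K=(\bar v-v)\,\delta p_r\le0$.

Between reflections,

$$
\dot K=\frac{\bar v\,\mathbf p^2}{ER}+\frac{\bar v\,v\,\mathbf p\cdot\mathbf x}{R^2}\le\frac{2E}{R}\le\lambda K,\qquad\lambda=\frac2{(1-\bar v)R_f}.
$$

Throughout a flight of duration $\tau$ and initial energy $E_0$, we therefore have $K\le(1+\bar v)E_0e^{\lambda\tau}$.

Transmission requires the wall-frame energy $\gamma(E+vp_r)$ to exceed $M_t$. The $v$-derivative of this energy is $\gamma^3(vE+p_r)$. This is non-negative for a carrier that hits the wall, and it stays so as $v$ is increased. The wall-frame energy is thus at most $\bar\gamma K$, where $\bar\gamma=\gamma(\bar v)$. A flight can cross the wall only if

$$
E_0\ge aT\,e^{-\lambda\tau}. \tag{11}
$$

For $X,Y\ge1$ one has $1+X\le X+Y\le(1+X)(1+Y)/2$. Applied to the denominator in (3), this gives $\pi_\mu\le\cosh^2(\mu/2T)\,\pi_0$. Using also $p^2dp\le E^2dE$ and $2+2\cosh x\ge e^x$, we find

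$$
\Pr(E_0\ge xT)\le I^{-1}\cosh^2(\bar\mu/2T)\,(x^2+2x+2)\,e^{-x}.
$$

Set $x=ae^{-\lambda\tau}$, which lies between $a-a\lambda\tau$ and $a$. The duration $\tau$ is independent of $E_0$, and $\langle e^{a\lambda\tau}\rangle=(1-a\lambda/\Gamma)^{-1}\le2$ by hypothesis. This bounds the crossing probability of one flight. The expected number of flights is $1+\Gamma t$, and (10) follows. ∎

### C. The threshold and the published benchmarks

Let $\Lambda=\Gamma R_0$ grow at fixed $v$, $M_f/T$, $\bar\mu/T$ and $R_f/R_0$, with $t\le R_0/v$. Eqs. (9) and (10) give

$$
F\to0\quad\text{for }a\le\ln\Lambda,\qquad\quad F\to1\quad\text{for }a\ge\ln\Lambda+3\ln\ln\Lambda . \tag{12}
$$

The threshold is therefore $a=\ln(\Gamma R_0)$, up to a double logarithm. The single-encounter formula places it at $a$ of order one.

At finite $\Lambda$ the constants leave a window. For $v=0.6$, $\Lambda=10^9$, $M_f\le 1.3\,T$ and $\mu\ll T$, less than 1% of the charge is retained if $a\le12$. More than 99% is retained if $a\ge34$.

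To apply the bounds we need $\Gamma$. Eq. (A.6) of Ref. [5] estimates the thermalisation rate of reflected fermions as

$$
\Gamma\simeq9\times10^{-4}\,y^4\,\frac{1-v}{1+v}\,T .
$$

This is about $2\times10^{-3}\,T$ for both benchmarks of Ref. [3]. The bound (9) strengthens as $\Gamma$ grows, so we conservatively take $\Gamma=10^{-4}\,T$. Table I shows the result, with $\mathcal H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$ the Hubble rate.

| | BM1 | BM2 |
|---|---|---|
| $T_n$ (GeV) | 236.2 | 284.2 |
| $\beta/\mathcal H$ | 2219 | 1025 |
| $v$ | 0.660 | 0.611 |
| $M_t/T$ | 3.805 | 4.505 |
| $F$ in Ref. [3] | 0.459 | 0.590 |
| $a$ | 1.72 | 2.21 |
| $\Gamma R_0$ | $9.0\times10^7$ | $1.5\times10^8$ |
| $q$ | $1.1\times10^{-2}$ | $6.7\times10^{-3}$ |
| $L/R_0$ | $3.4\times10^{-4}$ | $2.8\times10^{-4}$ |
| **Upper bound on $F$** | $1.3\times10^{-9}$ | $7\times10^{-10}$ |

*Table I. The benchmarks of Ref. [3]. The first five rows are taken from that work.*

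By Eq. (5), Fermi-balls make up less than $2\times10^{-9}$ of the DM at both points. Raising the asymmetry does not help, because it raises the free fermion density in proportion. The conclusion is insensitive to the collision rate: even $\Gamma=10^{-7}\,T$ gives $F<10^{-2}$.

The toy model of Ref. [2] is affected in the same way. It has $v=0.6$ and $M_t/T\le14y$, and its quoted charges imply $R_0T\gtrsim10^{13}$. For $1\le y\le1.5$ one has $a\le10.5$ and $\Gamma R_0\gtrsim10^9$, so that $F<2\times10^{-5}$.

## IV. Dynamics of a FOPT

Passing the threshold requires a fermion mass far above the temperature. The obstacle is the fermion loop, which contributes about $M_t^4/32\pi^2$ to the vacuum energy difference and so ties the scale of the transition to $M_t$.

The inert doublet can remove this obstacle, because it has four degrees of freedom, as does $\chi$. We take

$$
\lambda_7=2y^2,\qquad m_\chi=m_\eta=\mu_S=\lambda_8=0,\qquad m^2=M_H^2,\qquad t_S=M_H^2v_S , \tag{13}
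$$

with negligible quartic couplings to the Higgs doublet. In a background $S=\phi$, both $\chi$ and $\eta$ then have mass $y|\phi|$. Their Coleman–Weinberg potentials cancel identically, and the singlet mass does not depend on $\phi$. The one-loop potential is

$$
V=\frac{M_H^2}2(\phi-v_S)^2-T^4P(z),\qquad z=\frac{y|\phi|}T,\qquad 
P(z)=\frac4{\pi^2}\sum_{n\ \rm odd}\frac{z^2K_2(nz)}{n^2}. \tag{14}
$$

We omit the ring term, which changes the slope of the barrier by about ten per cent or less.

Our benchmark is

$$
y=1,\qquad v_S=8\ {\rm TeV},\qquad M_H=0.4\ {\rm GeV}. \tag{15}
$$

It has $M_t=M_\chi=M_\eta=8$ TeV and a vacuum energy $U_0=M_H^2v_S^2/2=(47.6\ {\rm GeV})^4$. A Higgs mixing angle of order $10^{-4}$ lets the singlet decay long before nucleosynthesis and has a negligible effect on (14).

**Stability.** A ball with $\phi=0$ in its interior has an energy per unit charge [2]

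$$
\mu_0=(12\pi^2U_0)^{1/4}=157\ {\rm GeV}\ll M_\chi .
$$

Relaxing the interior field changes this only at relative order $\mu_0^2/M_\chi^2$. The balls are therefore stable. As is known [4,14], a second minimum at zero temperature is not needed.

**Nucleation.** For $\phi\ll v_S$, Eq. (14) reduces to

$$
\frac{V}{T^4}={\rm const}-bz-P(z),\qquad b=\frac{M_H^2v_S}{yT^3}.
$$

The slope $s=-P'$ has a maximum of $0.258$ at $z\simeq1.3$. A false vacuum with $M_f\le1.3\,T$ exists as long as $b<0.258$, that is, for $T>17.0$ GeV.

Appendix B shows that the bounce action obeys $S_3/T>210$ for $b\le0.2$, and that $\beta/\mathcal H\ge9S_3/T$. With nucleation at $S_3/T\simeq140$ and $g_*\simeq95$, this gives

$$
17.0\ {\rm GeV}<T_n<18.6\ {\rm GeV},\qquad \alpha\simeq\frac{U_0}{\rho_{\rm rad}}\simeq1.4\text{–}2.0,\qquad \frac\beta{\mathcal H}>10^3 . \tag{16}
$$

**Conditions at the wall.** A wall cannot advance steadily against a pressure larger than $U_0$. Applied to the static pressure of $\chi$ and $\eta$ at $\phi=0$, this gives

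$$
T\le(12U_0/\pi^2)^{1/4}=50\ {\rm GeV},\qquad\mu\le\mu_0 .
$$

For a moving wall we use the thin-wall reflection pressure of Ref. [5],

$$
\mathcal P=2\gamma^2\sum_{\chi,\bar\chi,\eta}\int\!\frac{d^3p}{(2\pi)^3}\,f\,E\,(v+u_r)^2\,\Theta(v+u_r)\ \ge\ 2\gamma^2v^2\rho_d .
$$

The last step is Jensen's inequality for the angular average. The energy density of the reflected species obeys $\rho_d>2T^4$ (Appendix A). Hence $\gamma v\le\sqrt{U_0}/(2T^2)$, and

$$
\gamma(1+v)\,T\le\frac{\sqrt{U_0}}{2T}+\sqrt{T^2+\frac{U_0}{4T^2}}\le135.5\ {\rm GeV}\quad\text{for}\quad17\le\frac T{\rm GeV}\le50 . \tag{17}
$$

It follows that $a\ge59$. The Jouguet velocity adopted in Ref. [3], which here is $0.95$–$0.96$, also satisfies (17).

Reheating and bulk flow vary over distances much larger than $1/\Gamma$. We include them by reading $T$ and $v$ as the local temperature and the local relative speed. Eq. (17) holds for all such values.

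**Relic density.** We apply Proposition 2 to two stages of the collapse. A larger collision rate now weakens the bound, so we allow $\Gamma$ to be as large as $20$ GeV, which exceeds $T_n$.

The stage with $v>1/2$ lasts at most $2R_0$. From (16), $\mathcal H\ge6.6\times10^{-16}$ GeV and $R_0\le1.5\times10^{12}\ {\rm GeV}^{-1}$. Thus $\Gamma t\le6\times10^{13}$. Also, $\cosh^2(\mu_0/2T)\le2.6\times10^3$. With $a=59$, Eq. (10) bounds the loss by

$$
2\,(6\times10^{13})\,(2.6\times10^3)\,(3601)\,e^{-59}<3\times10^{-5}.
$$

The stage with $v\le1/2$ has $a\ge92$. It loses less than $10^{-14}$ of the charge in a Hubble time, and less still as the plasma cools.

The final radius is $R_f\simeq10^{-4}R_0$. The hypothesis on $\Gamma R_f$ is met for $\Gamma\gtrsim10^{-3}\,T$ and $\beta/\mathcal H\lesssim10^5$. Eq. (5) then gives

$$
1-F<3\times10^{-5},\qquad\Omega_\chi^{\rm asym}<2\times10^{-3}\,\Omega_{\rm FB}. \tag{18}
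$$

The inert scalars and the symmetric part of $\chi$ annihilate in the false vacuum. A fraction of order $a^2e^{-a}\sim10^{-22}$ crosses the wall, which amounts to less than $10^{-8}$ of the DM. Their thermal production in the true vacuum is suppressed by $e^{-2M_t/T}\le e^{-320}$.

Fermi-balls thus make up **more than 99% of the DM**. The observed density is obtained for a $\chi$ asymmetry about $0.03$ times the baryon asymmetry.

**Gravitational waves.** The amplitude is an estimate and not a bound. We use the sound-wave formula of Ref. [3], whose peak value is

$$
\Omega_{\rm sw}h^2=2.65\times10^{-6}\,\frac{\mathcal H}\beta\,v\,\Big(\frac{\kappa_s\alpha}{1+\alpha}\Big)^2\Big(\frac{100}{g_*}\Big)^{1/3},\qquad\kappa_s=\frac{\sqrt\alpha}{0.135+\sqrt{0.98+\alpha}} .
$$

For $\alpha=1.4$ and $v=0.95$ this is $4\times10^{-7}\,\mathcal H/\beta$. Appendix B estimates $\beta/\mathcal H$ to be of order $10^4$. The peak is then $\Omega_{\rm sw}h^2\sim4\times10^{-11}$, at about $0.04$ Hz. The same formula gives $10^{-15}$ for the louder benchmark of Ref. [3].

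The finite lifetime of the sound waves [15] multiplies our result by about $5\mathcal H/\beta$, leaving $2\times10^{-14}$. This still exceeds the unsuppressed signal of Ref. [3] and lies in the band of BBO and DECIGO.

## V. Summary

We have replaced the single-encounter trapping fraction by two bounds that include all reflections of the conserved charge. They show that a remnant keeps its charge when $(M_t/T)\sqrt{(1-v)/(1+v)}$ exceeds about $\ln(\Gamma R_0)$, and loses it otherwise. The bounds are proved for spherical remnants in the relaxation-time model of Section II. They do not depend on the scalar potential.

The benchmarks of Ref. [3] fail this condition. Their Fermi-ball share is below $2\times10^{-9}$, in place of 17% and 32%. With a singlet tadpole and $\lambda_7=2y^2$, the same fields satisfy the condition. Fermi-balls then make up more than 99% of the DM, with a transition strength $\alpha>1$ in place of $\alpha\lesssim10^{-2}$.

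This benchmark has narrower scope than the bounds. It is a result for the one-loop potential, the order used in Ref. [3], and it is strongly tuned, with $U_0/M_t^4\simeq10^{-9}$. No symmetry protects the relations (13). Higher loops would require retuning, and we have not shown that the flatness can be maintained at higher orders. The doublet is also much heavier than in the 100–500 GeV range studied in Ref. [3]. Finally, like the earlier abundance calculations, we have neglected non-spherical remnants and particle production in wall collisions.

## Appendix

### A. Thermal functions

Differentiating (14) gives

$$
s(z)=\frac4{\pi^2}\sum_{n\ \rm odd}\frac{z^2K_1(nz)}{n}.
$$

This function rises from zero to a single maximum and then decays. Standard values of the Bessel functions give the following.

| $z$ | 0 | 0.6 | 1.2 | 1.3 | 1.4 | 3.5 |
|---|---|---|---|---|---|---|
| $s$ | 0 | 0.2004 | 0.2577 | 0.2585 | 0.2576 | 0.110 |
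| $P$ | $\pi^2/12$ | 0.753 | | 0.585 | | 0.160 |

The energy density of $\chi$ and $\eta$ is $\rho_d=(3P+zs)\,T^4$. It decreases with $z$ and equals $2.09\,T^4$ at $z=1.3$.

The integral $I$ also decreases with $z=M_f/T$. It has the alternating expansion $I=z^2\sum_{n\ge1}(-1)^{n+1}K_2(nz)$. At $z=1.3$ the first two terms give $I\ge1.26$.

### B. The bounce action

Let $z_f$ be the false vacuum, so that $s(z_f)=b$. Set $\psi=z-z_f\ge0$ and measure lengths in units of $1/(yT)$. Then $S_3/T=\hat S/y^3$, where

$$
\hat S=\int d^3x\,\Big[\tfrac12(\nabla\psi)^2+W\Big],\qquad W=P(z_f)-P(z_f+\psi)-b\psi .
$$

Let $G=\int(\nabla\psi)^2$. Stationarity under dilations gives $\int W=-G/6$ and $\hat S=G/3$. The field equation gives

$$
G=\int\psi\,(b-s)\le b\int\psi .
$$

Because the bounce is a stationary point, $d\hat S/db=-\int\psi$. Hence $\hat S$ decreases with $b$. Since $b\propto T^{-3}$,

$$
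\frac\beta{\mathcal H}=T\frac{d}{dT}\frac{S_3}T=\frac{3b}{y^3}\int\psi\ \ge\ 9\,\frac{S_3}T .
$$

Now take $b=0.2$, for which $z_f\simeq0.6$. The function $W$ first rises and then falls, with slope $W'\ge-b$. From the table,

$$
W(2.9)\simeq0.753-0.160-0.580>0 .
$$

Therefore

$$
W\ge-b\max(\psi-2.9,\,0)\ge-C\psi^6,\qquad C=\frac{5^5\,b}{6^6\,(2.9)^5}<6.6\times10^{-5}.
$$

The sharp Sobolev inequality in three dimensions [16] states that $\int\psi^6\le16G^3/(27\pi^4)$. Combining it with $G/6=-\int W\le C\int\psi^6$ gives

$$
\hat S\ge\frac{\pi^2}{\sqrt{32C}}>210 .
$$

By monotonicity this holds for all $b\le0.2$. A related lower bound on bounce actions was given in Ref. [17].

For the GW estimate only, we expand about the maximum of $s$. Let $\epsilon=0.258-b$ and $\kappa=|s''(1.3)|\simeq0.17$. The known action for a cubic potential, Eq. (37) of Ref. [2], gives

$$
\hat S\simeq175\,(2\epsilon)^{3/4}\kappa^{-5/4}.
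$$

At $S_3/T=140$ this yields $\epsilon\simeq0.02$ and

$$
\frac{\beta}{\mathcal H}\simeq\frac{9b}{4\epsilon}\,\frac{S_3}{T}\simeq4\times10^3 .
$$

The expansion is marginal at $y=1$. We therefore use it only as an order of magnitude, and round up to $10^4$, which lowers the predicted signal.
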